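# Extremal signatures for general measures and sharp $L^1$ approximation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Littmann and Spanier constructed extremal signatures for the measures $dx/M$, where $M$ is a positive function of Cartwright class. They asked for an extension to other measures and for a description of all signatures. We prove that, for every measure without atoms, signatures of their Laguerre–Pólya type exist whenever the problem is nondegenerate. For measures of full support, these signatures are governed by a single increasing phase function. We also parametrize all real signatures by inner functions, with finitely many extra parameters when the weight vanishes, for a class containing $dx/M$ and all power weights. As applications, we find best $L^1(\mathbb R^d)$ bandlimited approximations to Gaussians, powers and balls, and the sharp Bohr–Favard inequality for every power of the Laplacian in every dimension.

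## 1. Introduction and results

Fix $\tau>0$, and let $\mathcal B(\tau)$ be the entire functions of exponential type at most $\tau$. Throughout, $\mu$ is a nonzero, locally finite, positive Borel measure on $\mathbb R$ without atoms. Put
$$X=\{F\in\mathcal B(\tau)\cap L^1(\mu): F\text{ is real on }\mathbb R\},\qquad \|F\|=\int|F|\,d\mu .$$
Write $\psi\perp X$ if $\int F\psi\,d\mu=0$ for all $F\in X$. An *extremal signature* is a function $\psi\perp X$ with $|\psi|=1$ $\mu$-a.e.

Signatures certify best approximations. Suppose $A\in\mathcal B(\tau)$ and $\psi\,(f-A)=|f-A|\in L^1(\mu)$. Then every $F\in\mathcal B(\tau)$ with $f-F\in L^1(\mu)$ satisfies
$$\|f-F\|\ge \operatorname{Re}\int (f-F)\psi\,d\mu=\|f-A\|. \tag{1}$$
To construct $A$ by interpolation, Littmann and Spanier [1] need a signature of the following kind.

**Definition.** A real entire function $L\in\mathcal B(\tau)$, $L\not\equiv0$, is *canonical* if
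$$\operatorname{sgn}L\perp X\qquad\text{and}\qquad \int\frac{|L|}{1+x^2}\,d\mu<\infty .$$

### Previous results

- For Lebesgue measure, $\sin(\tau z-\theta)$ is canonical; this underlies the theorems of Krein and Sz.-Nagy. Logan [2] parametrized all real signatures for Lebesgue measure.
- Littmann and Spanier [1] constructed canonical functions for $dx/M$. Their two open problems are to characterize all signatures for $dx/M$, and to treat more general measures, such as $x^2dx$. A related extremal problem on systems of intervals was studied by Yuditskii [3].
- For $|x|^{d-1}dx$ with $d>2$, the Nikolskii extremal function of Dai, Gorbachev and Tikhonov [4] is an even canonical function. Differential equations for these Hörmander–Bernhardsson functions were found in [5, 6, 7].
- In $\mathbb R^d$, optimal *one-sided* approximations of radial functions were developed by Holt and Vaaler [8] and by Carneiro and Littmann [9]. For the two-sided problem, see Ganzburg's Markov-type theorems [10].
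- Solyanik [11] recently expressed the Bohr–Favard constants for $\Delta$ on spheres through extremal polynomials, and found their limits in dimensions $2,3,4,6$. Gorbachev [12] computed the error for one interval with the weights $1$ and $|x|$, and asked about other power weights.

To my knowledge, there was no existence and uniqueness theory for general measures, no weighted version of Logan's theorem, and no counterpart of Theorems 3 and 4 in all dimensions.

### Canonical functions for general measures

If $X=\{0\}$, every unimodular function is a signature. Otherwise we have the following result, with no regularity or growth assumption on $\mu$.

**Theorem 1.** *Suppose $X\ne\{0\}$.*

**(a)** *The following are equivalent: $X$ is not dense in real $L^1(\mu)$; an extremal signature exists; a canonical function exists. Every canonical function has only real simple zeros, and hence is a Laguerre–Pólya function.*

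**(b)** *Suppose these conditions hold and $\operatorname{supp}\mu=\mathbb R$. For each $\theta\in\mathbb R$ there is exactly one canonical function $L_\theta$ with $L_\theta(i)=e^{i\theta}$. If $0<\theta'-\theta<\pi$, then $L_{\theta'}/L_\theta$ maps the upper half-plane $\mathbb C^+$ into itself. There is a continuous, strictly increasing $\varphi:\mathbb R\to\mathbb R$ such that*
$$\operatorname{sgn}L_\theta(x)=\operatorname{sgn}\sin(\varphi(x)-\theta)\qquad(x,\theta\in\mathbb R).$$

### All real signatures

Let $dm=dx/(\pi(1+x^2))$. The Hardy spaces $H^p$ and the Smirnov class $N^+$ are those of the disc, transplanted to $\mathbb C^+$ by $\zeta=(z-i)/(z+i)$. Unimodular constants count as inner functions. Consider
$$d\mu=\frac{|Q|\,\rho}{M}\,dx, \tag{2}$$
where

- $M\in\mathcal B(\tau)$ is positive on $\mathbb R$ and $\log^+M\in L^1(m)$;
- $Q$ is a real polynomial of degree $k\ge0$ with only real zeros;
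- $\rho$ is measurable and $\rho\asymp 1+\sum_{j=1}^N|x-a_j|^{-\gamma_j}$, with $N\ge0$, distinct real $a_j$, and $0<\gamma_j<1$.

Every weight $|x|^\beta$, $\beta>-1$, has this form. Take $k=\lceil\beta\rceil$ and $Q=x^k$, and let $M$ be the convolution of $(1+|x|)^{k-\beta}$ with a nonzero, nonnegative Schwartz function in $\mathcal B(\tau)$.

Let $\Theta$ be the inner factor of $e^{i\tau z}M(z)$. In the notation of [1], it is a constant multiple of $E^*/E$.

**Theorem 2.** *Let $\mu$ be given by (2).*

**(a)** *If $Q=\rho=1$, the real extremal signatures are exactly the functions*
$$\operatorname{sgn}\operatorname{Re}(\Theta S),\qquad S\text{ inner},$$
*and the signature determines $S$.*

**(b)** *If $Q=1$, each real extremal signature has a unique representation*
$$\psi\rho=\operatorname{Re}(\Theta SO),\qquad S\text{ inner},\quad O\in H^1\text{ outer},\quad O(i)>0 .$$
*The map $\psi\mapsto S$ is a bijection onto the set of all inner functions. Its inverse is $\psi=\operatorname{sgn}g$, where $g$ is any minimizer of $\int|g|\rho\,dm$ over real $g$ with $\Theta Sg\in H^1$ and $\operatorname{Re}(\Theta Sg)(i)=1$.*

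**(c)** *In general, let $X_0$ be the space $X$ of the measure $d\mu_0=\rho\,dx/M$. The normed space $V=X_0/QX$ has dimension $k$. Each $\ell\in V^*$ is represented, with respect to $\mu_0$, by a unique real $\psi_\ell$ with $\|\psi_\ell\|_\infty=\|\ell\|$. The real extremal signatures for $\mu$ are, without repetition:*

- *the functions $\psi_\ell\operatorname{sgn}Q$ with $\|\ell\|=1$;*
- *one function $\psi$ for each pair $(\ell,S)$ with $\|\ell\|<1$ and $S$ inner, characterized by $(\psi\operatorname{sgn}Q-\psi_\ell)\rho=\operatorname{Re}(\Theta SO)$ for some $O$ as in (b).*

Like Logan's theorem, this concerns real signatures. For $x^2dx$, the parameter $\ell$ is a functional $c_0F(0)+c_1F'(0)$.

### Best approximations

For the next theorem, assume that $\mu$ is even with full support, and that $X$ is infinite-dimensional and not dense. This includes all power weights. We shall see that there is a unique even canonical function with $L(0)=1$, and that
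$$L(z)=\prod_{n=1}^\infty\Big(1-\frac{z^2}{x_n^2}\Big),\qquad 0<x_1<x_2<\cdots. \tag{3}$$

**Theorem 3.** **(a)** *Let $f$ be real and smooth on $(0,\infty)$, with $f^{(j)}$ or $-f^{(j)}$ completely monotone for some $j\ge0$. Suppose $f(x^2)$ is locally $\mu$-integrable. Then $f(x^2)$ has a unique best $L^1(\mu)$ approximation from $\mathcal B(\tau)$. It is the interpolant at the points $\pm x_n$ constructed in §4.*

**(b)** *For each $r>0$ there is $\Lambda(z)=\prod_n(1-z^2/y_n^2)\in\mathcal B(\tau)$, with $0<y_1<y_2<\cdots$ and $\Lambda(r)\neq0$, such that $\Lambda/(1+x^2)\in L^1(\mu)$ and $\operatorname{sgn}((r^2-x^2)\Lambda)\perp X$. The finite sum*
$$\sum_{y_n<r}\frac{2y_n\,\Lambda(z)}{\Lambda'(y_n)(z^2-y_n^2)}$$
*is a best approximation to $\mathbf 1_{[-r,r]}$, with error $\big|\int_{-r}^r\operatorname{sgn}\Lambda\,d\mu\big|$.*

Part (a) covers $e^{-\lambda x^2}$, $e^{-\lambda|x|}$, Poisson kernels, $|x|^\alpha$ and $\log|x|$, all with the same nodes.

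Now take $\tau=1$; other types follow by scaling. Let $L$ and $x_n$ correspond to $|x|^{d-1}dx$, where $d\ge1$ is an integer. Let $\xi_n$ be independent exponential random variables of mean one, and put
$$T=\sum_{n\ge1}\frac{\xi_n}{x_n^2},\qquad 
\eta_d(\lambda)=\frac{\mathbb E\,[T^{d/2-1}\mathbf 1_{T\le\lambda}]}{\mathbb E\,T^{d/2-1}} .$$
An entire function on $\mathbb C^d$ has *spherical type at most one* if it is $O(e^{(1+\varepsilon)|z|})$ for every $\varepsilon>0$.

**Theorem 4.** *The radial extensions of the approximants in Theorem 3 are best $L^1(\mathbb R^d)$ approximations of spherical type at most one to $f(|x|^2)$ and to $\mathbf 1_{|x|\le r}$. For the Gaussian,*
$$\min_F\big\|e^{-\lambda|x|^2}-F\big\|_{L^1(\mathbb R^d)}=(\pi/\lambda)^{d/2}\,\eta_d(\lambda). \tag{4}$$
*If $g\in L^\infty(\mathbb R^d)$ and $\widehat g$ vanishes in the open unit ball, then for all $t,\alpha>0$,*
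$$\|e^{t\Delta}g\|_\infty\le\eta_d\Big(\frac1{4t}\Big)\|g\|_\infty,\qquad 
\|(-\Delta)^{-\alpha/2}g\|_\infty\le K_{d,\alpha}\|g\|_\infty,$$
*where*
$$K_{d,\alpha}=\frac{\mathbb E\,T^{(d-\alpha)/2-1}}{2^\alpha\,\Gamma(1+\alpha/2)\;\mathbb E\,T^{d/2-1}} .$$
*The single function $g(x)=\operatorname{sgn}L(|x|)$ gives equality for all $t$ and $\alpha$.*

Here the Fourier transform has kernel $e^{-ix\cdot\xi}$. For $d=1$ we have $L=\cos z$, and for $d=2$ we have $L=\sin z/z$. For $d\ge3$, $L$ is the Hörmander–Bernhardsson function of dimension $d-2$, described by the differential equations in [5, 6, 7]. The formula gives Favard's $K_{1,2}=\pi^2/8$. It also gives $K_{2,2}=7\zeta(3)/4$, which agrees with the limiting constant for $S^2$ in [11].

### Classical tools

We use standard Hardy space theory [13] and the following two theorems.

- **Krein's theorem** (see [1, §2]). A real entire $F$ satisfies $e^{i\tau z}F\in N^+$ if and only if $F\in\mathcal B(\tau)$ and $\log^+|F|\in L^1(m)$.
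- **Komlós's theorem** [14]. A bounded sequence in $L^1$ of a probability space has a subsequence whose Cesàro means converge a.e.

Krein's theorem shows that $X$ is not dense when $d\mu=w\,dx$ and $\log w\in L^1(m)$. Indeed, let $W$ be outer with $|W|=w$. For $F\in X$ we have $\log^+|F|\le|F|w+|\log w|$. Thus $e^{i\tau z}FW\in N^+\cap L^1(dx)$, and its integral is zero. So $e^{i\tau x}W/w\perp X$.

## 2. Proof of Theorem 1

Two facts are used repeatedly. A nonzero entire function is nonzero $\mu$-a.e. If a real polynomial $q$ divides $F\in X$, then $F/q\in X$.

The first lemma adapts the Cauchy transform argument from Bernstein's weighted approximation problem; compare [15].

**Lemma 5.** *If $X$ is not dense, then for every $\varepsilon>0$,*
$$|F(z)|\le C_\varepsilon e^{(\tau+\varepsilon)|z|}\|F\|\qquad(F\in X,\ z\in\mathbb C).$$

*Proof.* Assume $X\neq\{0\}$, and choose a real $\psi\perp X$ with $\|\psi\|_\infty=1$. For $z=x+iy\in\mathbb C^+$ put
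$$C_F(z)=\int\frac{F(t)\psi(t)}{t-z}\,d\mu(t).$$
For $F,G\in X$, the function $t\mapsto(F(t)G(z)-G(t)F(z))/(t-z)$ lies in $X+iX$. Hence $GC_F=FC_G$.

If $G\ne0$, then $G\psi\mu$ is a nonzero real measure. So $C_G$ is a nonzero function of bounded type, with finite mean type
$$\nu(G)=\limsup_{y\to\infty}y^{-1}\log|C_G(iy)|\le0 .$$
Let $a=\sup_{G\neq0}\nu(G)$. Since $|C_F|\le\|F\|/y$, the Phragmén–Lindelöf principle in $y\ge1$ gives
$$|C_F(z)|\le\|F\|\,e^{a(y-1)}\max(1,1/y)\qquad(y>0).$$

Fix $G$ with $\nu(G)>a-\varepsilon$. By Nevanlinna factorization, $-\log|C_G|\le-\nu(G)y+s(z)$, where $s\ge0$ is the sum of a Green potential and the Poisson integral of a positive measure on $\mathbb R$. If $\|F\|=1$, it follows by symmetry that, in both half-planes,
$$\log|F(z)|\le\log|G(z)|+\varepsilon|y|+|a|+\log^+(1/|y|)+s(x+i|y|). \tag{5}$$

The area integral of $s$ over $\{|z|<R,\ y>0\}$ is finite and $o(R^3)$. Indeed, the Poisson kernel at $t$ contributes $O(R^3/(R^2+t^2))$, and the Green function with pole $w$ contributes $O(R^3\operatorname{Im}w/(R^2+|w|^2))$. Dominated convergence gives the claim.

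Average (5) over the disc with centre $z$ and radius $\varepsilon(1+|z|)$. By subharmonicity,
$$\log|F(z)|\le(\tau+2\varepsilon)(1+\varepsilon)|z|+o(|z|)+O(1),$$
uniformly in $F$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

By Lemma 5, Montel's theorem and Fatou's lemma, every bounded sequence in a non-dense $X$ has a subsequence converging locally uniformly to an element of $X$. Therefore every real $f\in L^1(\mu)$ has a best approximation $F\in X$. If $f-F\ne0$ a.e., differentiating the norm gives $\operatorname{sgn}(f-F)\perp X$.

**Proof of (a).** A canonical function gives a signature, and a signature prevents density.

Conversely, suppose $X$ is not dense. After dividing by a power of $1+z^2$, we can choose $G\in X$ with $G(i)\ne0$. Let $l_\theta$ be the real polynomial of degree at most one with $l_\theta(i)G(i)=e^{i\theta}$. Let $F_\theta\in X$ be a best approximation to $f_\theta=l_\theta G/(1+x^2)$. Then
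$$L_\theta=l_\theta G-(1+z^2)F_\theta \tag{6}$$
satisfies $L_\theta(i)=e^{i\theta}$ and is canonical.

Suppose a canonical $L$ had a nonreal zero or a multiple real zero $w$. Then $L/((z-w)(z-\bar w))$ would belong to $X$ and have the sign of $L$ a.e. This contradicts $\operatorname{sgn}L\perp X$. Hadamard's theorem now shows that $L$ is a Laguerre–Pólya function.

**Proof of (b).** The main point is the following.

*Claim. If $L$ and $\tilde L$ are canonical and $q=(z-w)(z-\bar w)$ divides $L-\tilde L$ for some $w\in\mathbb C$, then $L=\tilde L$.*

Since $(L-\tilde L)/q\in X$,
$$\int\frac{(L-\tilde L)(\operatorname{sgn}L-\operatorname{sgn}\tilde L)}{q}\,d\mu=0 .$$
The integrand is nonnegative, and positive where $L\tilde L<0$. Full support gives $L\tilde L\ge0$ on $\mathbb R$. The two functions therefore have the same zeros, so $\tilde L=ce^{bz}L$ with $c>0$ and $b\in\mathbb R$. The function $L+\tilde L$ is canonical and so has no nonreal zeros. This forces $b=0$. Finally, $q$ divides $(1-c)L$, so $c=1$. This proves the claim.

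Taking $w=i$ shows that $L_\theta$ is unique. In particular, $L_{\theta+\pi}=-L_\theta$.

Let $0<\theta'-\theta<\pi$. By the claim, $L_{\theta'}-tL_\theta$ has only real simple zeros for every real $t$. Hence $L_\theta$ and $L_{\theta'}$ have no common zero, and their quotient takes no real value in $\mathbb C^+$. Evaluation at $i$ shows that $L_{\theta'}/L_\theta$ maps $\mathbb C^+$ into itself.

Next, $\theta\mapsto f_\theta$ is continuous in $L^1(\mu)$. If $\theta_n\to\theta$, the $F_{\theta_n}$ are bounded, and by Fatou's lemma each subsequential limit is a best approximation to $f_\theta$. By (6) and uniqueness, $L_{\theta_n}\to L_\theta$ locally uniformly.

For fixed $x$, the function $\theta\mapsto L_\theta(x)$ is thus continuous and $\pi$-antiperiodic, with exactly one zero modulo $\pi$. Its sign is therefore $\operatorname{sgn}\sin(\varphi(x)-\theta)$ for a unique $\varphi(x)\in\mathbb R/2\pi\mathbb Z$.

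If $t_n\to x$ and $\varphi(t_n)\to\phi$, then $L_\theta(x)\sin(\phi-\theta)\ge0$ for all $\theta$, so $\phi=\varphi(x)$. Hence $\varphi$ is continuous, and it lifts to a continuous real function.

Finally, fix $x_0$ and put $\theta=\varphi(x_0)$. Then $L_\theta(x_0)=0$ and $L_{\theta-\pi/2}(x_0)>0$. The quotient $L_\theta/L_{\theta-\pi/2}$ preserves $\mathbb C^+$, so $L_\theta'(x_0)>0$. Thus $\varphi(x)-\varphi(x_0)$ has the sign of $x-x_0$ near $x_0$. As $x_0$ is arbitrary, $\varphi$ is strictly increasing. ∎

We also need a uniqueness property of the zeros.

**Lemma 6.** *If $D\in X$ vanishes at all zeros of a canonical function $L$, then $D=0$.*

*Proof.* Suppose $D\neq0$. Take $z=x+iy\in\mathbb C^+$ with $D(z)\ne0$, and put $c=L(z)/D(z)$. The function
$$\operatorname{Im}\frac{L(t)-cD(t)}{t-z}=\frac{yL(t)}{|t-z|^2}-D(t)\operatorname{Im}\frac c{t-z}\qquad(t\in\mathbb R)$$
belongs to $X$. Integrating it against $\operatorname{sgn}L$ gives
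$$y\int\frac{|L(t)|}{|t-z|^2}\,d\mu(t)\le\frac{|c|\,\|D\|}{y}.$$
Hence the entire function $D/L$ is $O((1+|z|^2)/y^2)$ off the real line. Averaging its logarithm over unit discs shows that it is a polynomial. Then $L\in X$, which gives the contradiction $\int|L|\,d\mu=0$. ∎

## 3. Proof of Theorem 2

We first work on the unit disc, where $m$ is normalized arc length and the point $i$ becomes $0$. The weight satisfies $\rho\asymp1+\sum|\zeta-\zeta_j|^{-\gamma_j}$, so $\rho\in L^q$ for some $q\in(1,\infty)$. For a nonconstant inner function $I$, put
$$Y_I=\{g\in L^1(\rho\,dm): g\text{ real},\ Ig\in H^1\},\qquad Y_I^0=\{g\in Y_I:(Ig)(0)=0\}.$$

**Lemma 7.** *Let $u$ be real with $|u|\le C\rho$. Then $\int gu\,dm=0$ for all $g\in Y_I^0$ if and only if $u=\operatorname{Re}(IU)$ for some $U\in H^1$. This $U$ is unique. For every $g\in Y_I$, the harmonic function $\operatorname{Re}[(Ig)U]$ is the Poisson integral of $gu$. In particular,*
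$$\int gu\,dm=\operatorname{Re}\big[(Ig)(0)\,U(0)\big]. \tag{7}$$

*Proof.* If $\operatorname{Re}(IU)=0$, then $IU$ is a constant divisible by $I$, so $U=0$. This gives uniqueness.

The space $Z=IH^q+\overline{IH^q}$ is closed in $L^q$. Indeed, its finite-codimensional subspace $\zeta IH^q+\overline{\zeta IH^q}$ is closed by M. Riesz's theorem. If a function in $L^{q'}$ annihilates $Z$, its real and imaginary parts lie in $Y_I^0$. Hence any $u$ annihilating $Y_I^0$ belongs to $Z$, and so has the form $\operatorname{Re}(IU)$.

The converse follows from (7), so it remains to prove the Poisson representation. Put $h=IU$ and $G=Ig$. The product $GU$ need not be integrable, so we truncate $h$.

Regard $\omega=\prod_j|\zeta-\zeta_j|^2$ as a Laurent polynomial. Since $\omega u$ is bounded, $\operatorname{Re}(\omega h)$ is bounded in $\Omega=\{1/2<|z|<1\}$. For small $\varepsilon>0$, the function
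$$h_\varepsilon=\varepsilon^{-1}\tan(\varepsilon\omega h)$$
is bounded and analytic in $\Omega$. Uniformly in $\varepsilon$, it satisfies $|h_\varepsilon|\le C|\omega h|$ and $|\operatorname{Re}h_\varepsilon|\le C$.

The quotient $h_\varepsilon/I$ is analytic and dominated by $C|U|$, so it belongs to $H^1(\Omega)$. Its boundary values are bounded, so it is bounded. For every real trigonometric polynomial $t$, Cauchy's theorem therefore gives
$$\int t\,g\,h_\varepsilon\,dm=\frac1{2\pi i}\oint_{|z|=3/4}t\,G\,\frac{h_\varepsilon}I\,\frac{dz}z .$$
Taking real parts and letting $\varepsilon\to0$, we obtain
$$\int t\,\omega\,gu\,dm=\operatorname{Re}\frac1{2\pi i}\oint_{|z|=3/4}t\,\omega\,GU\,\frac{dz}z .$$

The same identity holds with $GU$ replaced by the Schwarz integral $\Sigma(z)=\int\frac{\zeta+z}{\zeta-z}\,gu\,dm$. Put $\Phi=GU-\Sigma$, and write $\operatorname{Re}\Phi(r\zeta)=\sum_{n\in\mathbb Z}d_nr^{|n|}\zeta^n$. We have shown that the formal product $\omega\sum d_n\zeta^n$ is zero. Solving this recurrence gives
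$$d_n=\sum_j(\alpha_j+\beta_jn)\,\bar\zeta_j^{\,n}\qquad(n\in\mathbb Z).$$
Thus $\Phi$ is rational, and $\operatorname{Re}\Phi=0$ unless $\Phi$ has a pole at some $\zeta_j$.

To exclude a pole, equip $J_\delta=\{\zeta:\delta<|\zeta-\zeta_j|<2\delta\}$ with normalized arc length, and let $\delta\to0$. On $J_\delta$:

- $\delta g\rho\to0$ in measure, because $g\rho\in L^1$.
- $\delta\Sigma\to0$ in measure, by Kolmogorov's estimate $m\{|\Sigma|>\lambda\}=o(1/\lambda)$.
- $h/\rho$ is bounded in measure. Indeed, $h$ is the Schwarz integral of $u$ plus a constant. The part of $u$ within $4\delta$ of $\zeta_j$ has $L^1$ norm $O(\delta^{1-\gamma_j})$, and the weak-type inequality applies to it. The Schwarz integral of the rest is $O(\delta^{-\gamma_j})$ on $J_\delta$.

Hence $\delta\Phi=(\delta g\rho)(h/\rho)-\delta\Sigma\to0$ in measure on $J_\delta$. This is impossible at a pole. ∎

The next result solves a nonlinear Riemann–Hilbert problem with a prescribed inner factor. For problems with closed target curves and prescribed zeros, see [16].

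**Proposition 8.** *Let $a,b$ be measurable with $a\asymp b\asymp\rho$, and let $I$ be a nonconstant inner function. There is exactly one outer $O\in H^1$ such that*
$$O(0)>0,\qquad \operatorname{Re}(IO)\in\{a,-b\}\quad\text{a.e.}$$
*The function $\operatorname{Re}(IO)$ has the sign of any minimizer of $\mathcal N(g)=\int(ag^++bg^-)\,dm$ over $g\in Y_I$ with $\operatorname{Re}(Ig)(0)=1$.*

*Proof. Existence.* For $g=\operatorname{Re}(\lambda I)$ we have $(Ig)(0)=(\lambda I(0)^2+\bar\lambda)/2$. Since $|I(0)|<1$, the map $g\mapsto(Ig)(0)$ takes $Y_I$ onto $\mathbb C$.

A minimizing sequence $g_n$ is bounded in $L^1$. By Komlós's theorem and convexity, we may assume $g_n\to g$ a.e. Then $Ig_n\to Ig$ in $H^{1/2}$, so the constraint is preserved. Fatou's lemma and Smirnov's theorem show that $g\in Y_I$ and that $g$ is a minimizer.

Any minimizer $g$ is nonzero a.e. Put $u=a$ where $g>0$ and $u=-b$ where $g<0$. The first variation gives
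$$\int g_1u\,dm=\mathcal N(g)\operatorname{Re}(Ig_1)(0)\qquad(g_1\in Y_I).$$
By Lemma 7, $u=\operatorname{Re}(IO)$ with $O\in H^1$. Comparison with (7) gives $O(0)=\mathcal N(g)>0$. Since $gu>0$, Lemma 7 also shows that $(Ig)O$ has positive real part in the disc. This product is therefore outer, and so is $O$.

*Uniqueness.* Let $u=\operatorname{Re}(IO)$ be any solution. Let $v\in(-\pi/2,\pi/2)$ be the boundary argument of $IO\operatorname{sgn}u$, and let $\tilde v$ be its harmonic conjugate. The analytic function $W=\exp(iv-\tilde v)$ has positive real part. Hence $W\in N^+$ and $\operatorname{Re}W\in L^1$.

Put $g=W/(IO)$ on the circle. Then $g$ is real, has the sign of $u$, and satisfies $gu=\operatorname{Re}W$. So $g\in L^1(\rho\,dm)$ and $Ig=W/O\in N^+\cap L^1=H^1$. Thus $g\in Y_I$, and $\operatorname{Re}(Ig)(0)>0$.

If $u_1=\operatorname{Re}(IO_1)$ is another solution, then $gu_1\le gu$, with equality only where $u_1=u$. By (7), $O_1(0)\le O(0)$, with equality only if $u_1=u$ a.e. Exchanging the two solutions gives equality. Hence $u_1=u$ and $O_1=O$. ∎

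**Return to the line.** Write $e^{i\tau z}M=\Theta W_M$ with $W_M$ outer. Both factors continue analytically across $\mathbb R$.

The function $\Theta$ is neither constant nor a finite Blaschke product. Otherwise $M$ would have finitely many zeros. Since $M$ is real and $\log^+M\in L^1(m)$, it would then be a polynomial, and $e^{i\tau z}$ would divide $\Theta$.

We claim that
$$F\mapsto g=(1+x^2)F/M\quad\text{is a bijection from }X_0\text{ onto }Y^0_\Theta. \tag{8}$$
If $F\in X_0$, then $g\in L^1(\rho\,dm)$ and $\log^+|F|\le|g|+\log^+M$. By Krein's theorem, $\Theta g=(1+z^2)e^{i\tau z}F/W_M$ lies in $N^+\cap L^1(m)$, and it vanishes at $i$.

Conversely, let $g\in Y^0_\Theta$. The analytic function $e^{-i\tau z}W_M\cdot(\Theta g)$ has real boundary values $Mg$, attained in $L^1_{\rm loc}$. By reflection it extends to a real entire function vanishing at $\pm i$. This function lies in $\mathcal B(\tau)$ by Krein's theorem, which proves (8).

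Under (8), $\int F\psi\,d\mu_0=\pi\int g\psi\rho\,dm$. Lemma 7 therefore gives, for bounded real $\psi$,
$$\int F\psi\,d\mu_0=0\ \text{ for all }F\in X_0\iff\psi\rho=\operatorname{Re}h\ \text{ for some }h\in\Theta H^1, \tag{9}$$
and $h$ is unique.

**Proof of (b).** Factor $h=\Theta SO$ in (9), and apply Proposition 8 with $I=\Theta S$ and $a=b=\rho$.

**Proof of (a).** The map $w\mapsto\tan(\pi w/4)$ takes the strip $|\operatorname{Re}w|<1$ conformally onto the disc. It takes the right and left edges to the right and left semicircles.

If $\psi$ is a real signature and $h$ is as in (9), then $J=\tan(\pi h/4)$ is inner and $\psi=\operatorname{sgn}\operatorname{Re}J$. Since $J/h$ is bounded, $\Theta$ divides $J$.

Conversely, let $J=\Theta S$. Then $h=\frac4\pi\arctan J$ lies in $JH^2$, because $(\arctan w)/w\in H^2$. Its real part is $\operatorname{sgn}\operatorname{Re}J$, so (9) applies. Uniqueness of $h$ gives uniqueness of $S$.

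**Proof of (c).** The space $Y_\Theta$ contains the real parts of the bounded functions in $H^2\ominus\Theta H^2$, including its reproducing kernels. So $X_0$ is infinite-dimensional by (8).

Choose a nonzero element of $X_0$ divisible by $(1+z^2)^k$. Divide out this factor and all zeros at the roots of $Q$, and call the result $G$. The space $QX$ consists of the elements of $X_0$ divisible by $Q$. Hence $G,zG,\dots,z^{k-1}G$ give a basis of $V$.

By (b), Lemma 5 applies to $X_0$. So $QX$ is closed, and each coset contains an element of least norm. A nonzero $\ell\in V^*$ therefore attains its norm at some nonzero $F\in X_0$. Its norm-preserving extension to $L^1(\mu_0)$ must then be $\psi_\ell=\|\ell\|\operatorname{sgn}F$.

A $\pm1$-valued $\psi$ is a signature for $\mu$ exactly when $\psi\operatorname{sgn}Q$ annihilates $QX$ with respect to $\mu_0$. Equivalently, $\psi\operatorname{sgn}Q$ represents some $\ell\in V^*$, and necessarily $\|\ell\|\le1$.

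If $\|\ell\|=1$, this means $\psi\operatorname{sgn}Q=\psi_\ell$. If $\|\ell\|<1$, apply (9) to $\psi\operatorname{sgn}Q-\psi_\ell$, and then Proposition 8 with $a=(1-\psi_\ell)\rho$ and $b=(1+\psi_\ell)\rho$. ∎

## 4. Proof of Theorem 3

Since $\mu$ is even, $L_0(-z)$ is canonical, and it takes the value $1$ at $i$. So $L_0$ is even. Every even canonical function is real at $i$, and hence is a multiple of $L_0$. The zeros of $L_0$ are simple, so $L_0(0)\ne0$. There are infinitely many of them by Lemma 6. This gives (3).

**Proof of (a).** We use the Laguerre–Pólya interpolation method of [8, 9] in probabilistic form. Put $s_n=x_n^2$, $P(s)=\prod(1-s/s_n)$ and $T=\sum\xi_n/s_n$. Then
$$\mathbb E\,e^{sT}=1/P(s)\qquad(\operatorname{Re}s<s_1).$$

Fix $0<c<s_1$. Separating the first summand of $T$ shows that $T$ has a density $p$ with $p(t)\le Ce^{-ct}$. Separating the first two shows that $p$, extended by zero for $t<0$, is Lipschitz on $\mathbb R$. For $\lambda\ge0$ define entire functions
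$$R_\lambda(s)=\int_0^\lambda e^{-s(\lambda-t)}p(t)\,dt,\qquad A_\lambda(s)=e^{-\lambda s}-P(s)R_\lambda(s). \tag{10}$$
For $\operatorname{Re}s\le c$ we also have $A_\lambda(s)=P(s)\int_\lambda^\infty e^{s(t-\lambda)}p(t)\,dt$. Using this formula there, and (10) for $\operatorname{Re}s\ge c$, we get
$$|A_\lambda(s)|\le Ce^{-c\lambda}(1+|P(s)|)\quad(s\in\mathbb C),\qquad 0\le R_\lambda(s)\le\frac{Ce^{-c\lambda}}{s-c}\quad(s>c).$$

Suppose first that $f$ is completely monotone. By Bernstein's theorem, $f(s)=\int_{[0,\infty)}e^{-\lambda s}d\sigma(\lambda)$ with $\sigma\ge0$. The bounds above show that
$$A(z)=\int A_\lambda(z^2)\,d\sigma(\lambda)$$
belongs to $\mathcal B(\tau)$ and interpolates $f(x^2)$ at $\pm x_n$. They also give
$$f(x^2)-A(x)=L(x)R(x^2), \tag{11}$$
where $R$ has one sign on $(0,\infty)$ and $R(s)=O(1/s)$ as $s\to\infty$.

For general $j$, use Newton's formula
$$f(s)=q(s)+f[s_1,\dots,s_j,s]\prod_{n\le j}(s-s_n),$$
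where $q$ is a polynomial. By the Hermite–Genocchi formula, the divided difference is completely monotone in $s$, up to sign. Approximate it by the preceding construction with the nodes $s_n$, $n>j$. Substituting into Newton's formula gives $A\in\mathcal B(\tau)$ satisfying (11).

The error in (11) is integrable and, up to a fixed sign, has the sign of $L$. So $A$ is optimal by (1). If $A+D$ is also optimal, equality in (1) forces $D$ to be real and to vanish at each sign change of $L$. Lemma 6 gives $D=0$.

**Proof of (b).** If $L(r)=0$, take $\Lambda=L/(1-z^2/r^2)$.

Suppose $L(r)\ne0$. Put $G=L/(z^2-x_1^2)\in X$ and $g=G/(r^2-x^2)$, and consider the finite convex functional
$$\mathcal J(F)=\int\big(|g-F|-|g|\big)\,d\mu\qquad(F\in X).$$
By Lemma 5, the points $\pm r$ have a bounded neighbourhood $U$ with $\int_U|F|\,d\mu\le\frac14\|F\|$ for all $F\in X$. Since $g$ is integrable outside $U$, we get $\mathcal J(F)\ge\frac12\|F\|-C$.

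A minimizer $F$ therefore exists, by uniform convergence on $U$ and Fatou's lemma outside $U$. By convexity we may take it even. Put $\Lambda=G-(r^2-z^2)F$. Then $\Lambda(r)\ne0$ and $\Lambda/(1+x^2)\in L^1(\mu)$. The first variation gives
$$\psi_r:=\operatorname{sgn}\big((r^2-x^2)\Lambda\big)\perp X.$$

Write $\Lambda(z)=\Pi(z^2)$. If $\Pi$ had a nonreal or multiple zero $w$, then $(r^2-z^2)\Lambda/((z^2-w)(z^2-\bar w))$ would be an element of $X$ with sign $\psi_r$, which is impossible. If $\Pi$ had a zero $w\le0$, then $(r^2-z^2)\Lambda/(z^2-w)$ would be an even canonical function vanishing at $r$, contrary to $L(r)\ne0$. So, after multiplication by a constant, $\Lambda$ has the stated form.

In both cases, write $\Lambda(z)=\Pi(z^2)$ and $t_n=y_n^2$. Let $t_1,\dots,t_\nu$ be the zeros of $\Pi$ below $r^2$, and put
$$B(s)=\sum_{n\le\nu}\frac{\Pi(s)}{\Pi'(t_n)(s-t_n)},\qquad 
\phi(t)=\prod_{n>\nu}\Big(1-\frac t{t_n}\Big)^{-1},\qquad \kappa=(-1)^\nu t_1\cdots t_\nu .$$
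The sum in the theorem is $B(z^2)$, and it lies in $X$. The explicit formula for divided differences gives
$$\frac{1-B(s)}{\Pi(s)}=\kappa\,\phi[t_1,\dots,t_\nu,s]\quad(s<r^2),\qquad 
\frac{B(s)}{\Pi(s)}=\kappa\,\Big(\frac{\phi(\cdot)}{s-\cdot}\Big)[t_1,\dots,t_\nu]\quad(s>r^2).$$
When $\nu=0$, the second expression is zero.

All derivatives of $\phi$, and of $\phi(t)/(s-t)$ when $s>r^2$, are nonnegative on $t<r^2$. Both divided differences are therefore nonnegative. Hence
$$(-1)^\nu\psi_r(x)\big(\mathbf 1_{[-r,r]}(x)-B(x^2)\big)\ge0 .$$
Optimality and the error formula follow from (1). ∎

**Remark.** Gorbachev [12] asks for the error of best approximation to $\mathbf 1_{[-1,1]}$ by type $\pi$ in $L^1(|x|^{2a}dx)$, for all $a\ge0$. Theorem 3(b) gives it in terms of the nodes. For $a\ge\frac12$ it equals $2/(2a+1)$, as we now show.

Rescale to $\tau=1$. It suffices to prove $x_1\ge\pi$, since then $\operatorname{sgn}L$ certifies that $0$ is optimal. For $a=\frac12$ we have $L=\sin z/z$. For $a>\frac12$, put $F=L/(x_1^2-z^2)$. Orthogonality gives
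$$\int_0^{x_1}|F|x^{2a}dx=\int_{x_1}^\infty|F|x^{2a}dx,\qquad\text{and hence}\qquad \int_0^{x_1}|F|x\,dx>\int_{x_1}^\infty|F|x\,dx .$$
If $x_1\le\pi$, this contradicts $\int_0^\infty xF\operatorname{sgn}\sin x\,dx=0$.

## 5. Proof of Theorem 4

**Reduction to lines.** For integrable or nonnegative $H$,
$$\int_{\mathbb R^d}H\,dx=\frac12\int_{S^{d-1}}\int_{\mathbb R}H(t\omega)\,|t|^{d-1}dt\,d\omega. \tag{12}$$
A function of spherical type at most one restricts to an element of $\mathcal B(1)$ on each line through the origin. Conversely, an even $A\in\mathcal B(1)$ gives the entire function $A\big(\sqrt{z_1^2+\dots+z_d^2}\big)$, of spherical type at most one. Applying Theorem 3 on each line proves the first assertion.

**The Gaussian error.** Let $\psi=\operatorname{sgn}L$. Since $A_\lambda(z^2)\in X$, the error in (4) is $|S^{d-1}|\,\mathcal E(\lambda)$, where
$$\mathcal E(\lambda)=\int_0^\infty|L(x)|R_\lambda(x^2)x^{d-1}dx=\int_0^\infty e^{-\lambda x^2}\psi(x)x^{d-1}dx .$$
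The first expression is bounded in $\lambda$, because $R_\lambda(s)\le\min(1,C/s)$. The second shows that $\lambda^{d/2}\mathcal E(\lambda)\to\Gamma(d/2)/2$ as $\lambda\to\infty$, and that
$$2\lambda\mathcal E'(\lambda)+d\,\mathcal E(\lambda)=\int_0^\infty\big(x^de^{-\lambda x^2}\big)'\psi\,dx. \tag{13}$$

We evaluate (13) by the integration by parts used for summation formulas in [5, 6]. Put
$$D(z)=A_\lambda(z^2)+p(\lambda)\frac{L(z)}{z^2-s_1}.$$
As $p$ is Lipschitz, $R_\lambda(s)=p(\lambda)/s+O(s^{-2})$. Hence $D(x)=e^{-\lambda x^2}+O(|L(x)|/x^4)$ for large $|x|$, and $x^dD\in L^1(\mathbb R)$.

Bernstein's inequality gives $(x^dD)'\in L^1(\mathbb R)$. So $z^{1-d}(z^dD)'$ is an even element of $X$, and
$$\int_0^\infty(x^dD)'\psi\,dx=0.$$

The function $H=x^d(e^{-\lambda x^2}-D)$ vanishes at $0$ and at $x_n$ for $n\ge2$. Its value at $x_1$ is $-x_1^dP'(s_1)p(\lambda)$. The right side of (13) therefore equals
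$$\int_0^\infty H'\psi\,dx=2H(x_1)=2c_d\,p(\lambda),\qquad c_d=-x_1^dP'(s_1).$$
Since $\mathcal E$ is bounded near zero, solving (13) gives
$$\lambda^{d/2}\mathcal E(\lambda)=c_d\int_0^\lambda t^{d/2-1}p(t)\,dt .$$
Letting $\lambda\to\infty$ shows that $c_d\,\mathbb E\,T^{d/2-1}=\Gamma(d/2)/2$. This proves (4).

**The heat inequality.** By (4) with $\lambda=1/(4t)$, the heat kernel is at $L^1$ distance $\eta_d(1/(4t))$ from an integrable $F$ of spherical type at most one. By the Paley–Wiener theorem, $F(b\,\cdot)$ has spectrum in the closed ball of radius $b$. So $F(b\,\cdot)*g=0$ for $0<b<1$. Letting $b\to1$ gives $F*g=0$, and the inequality follows.

**The Bohr–Favard inequality.** All real moments of $T$ are finite. This holds because $T$ has an exponential moment, and
$$\mathbb E\,T^{-a}=\frac2{\Gamma(a)}\int_0^\infty\frac{y^{2a-1}}{L(iy)}\,dy<\infty\qquad(a>0).$$
Thus the integral
$$(-\Delta)^{-\alpha/2}g=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}e^{t\Delta}g\,dt$$
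converges uniformly. By Fubini's theorem,
$$\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}\eta_d\Big(\frac1{4t}\Big)dt=K_{d,\alpha},$$
which proves the inequality.

**Sharpness.** By (12), $g=\operatorname{sgn}L(|x|)$ annihilates every Schwartz function with spectrum in the unit ball. So $\widehat g$ vanishes in the open ball. The second expression for $\mathcal E$ gives $e^{t\Delta}g(0)=\eta_d(1/(4t))$ for every $t$. Both inequalities are therefore equalities, attained at the origin. ∎
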